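\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\WB}{\mathcal{WB}}
\newcommand{\seq}{\subseteq}
\setlist[enumerate]{leftmargin=10mm,noitemsep,topsep=3pt}

\title{Hamilton cycles on quotientopes and hypergraphic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Cardinal, Hoang, Merino, Mi\v{c}ka, and M\"utze constructed Hamilton paths in two families of graphs: the flip graphs on acyclic orientations of hypergraphs in hyperfect elimination order, and the cover graphs of quotients of acyclic reorientation lattices of peo-consistent digraphs.
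We prove that every graph in either family with at least three vertices has a Hamilton cycle.
This solves a problem of Pilaud, and it shows that all quotientopes and all chordal nestohedra of dimension at least two are Hamiltonian.
We also prove the corresponding statement for all lattice quotients of the weak order of type~$B$.
The proofs rest on constructions that lift a Hamilton cycle of odd length from one dimension to the next, which is the case where the usual zigzag method fails.
\end{abstract}

\maketitle

\section{Introduction}

The Steinhaus-Johnson-Trotter ordering, published in the early 1960s, runs through all permutations of $[n]:=\{1,\ldots,n\}$ by adjacent transpositions and then returns to its start.
In geometric terms, it is a Hamilton cycle on the permutohedron.
Its recursive structure underlies the generation framework of Hartung, Hoang, M\"utze, and Williams~\cite{HHMW22}, which has produced Gray codes for many other families of objects; see the survey~\cite{Mut23}.
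In general, these Gray codes are not cyclic.
In this paper we obtain cyclic ones for three large families.

\subsection{Zigzagging and parity}

In a typical application of the framework, the flip graph~$G$ of interest projects onto a smaller flip graph~$B$.
The preimage of each vertex of~$B$ is a path, called a \emph{rail}.
The first vertices of the rails form a copy of~$B$, and so do the last vertices.
Following a Hamilton path of~$B$ and traversing the rails in alternating directions gives a Hamilton path of~$G$.

The same procedure turns a Hamilton cycle of~$B$ into one of~$G$ if its length is even.
For permutations and for acyclic orientations of graphs this always holds, because reversal pairs up the objects.
For lattice quotients and for hypergraphs there is no such symmetry.
Already the Tamari lattice on five elements is an odd cycle, and zigzagging over it ends at the wrong end of the last rail.

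\subsection{From paths to cycles}

Hoang and M\"utze~\cite{HM21} found Hamilton paths in the cover graphs of all lattice quotients of the weak order on permutations.
These graphs are the skeleta of the \emph{quotientopes} of Pilaud and Santos~\cite{PS19}.
Whether they always have a Hamilton cycle was left open.
Pilaud~\cite{Pil24} replaced the weak order by the lattice~$\AR_D$ of acyclic reorientations of a digraph~$D$, and he asked the following more general question, in which quotients with at most two elements are of course excluded.

\begin{open}[{\cite[Problem~51]{Pil24}}]
\label{prob:pilaud}
Let $D$ be a skeletal digraph.
Is the cover graph of every lattice quotient of~$\AR_D$ Hamiltonian?
\end{open}

Cardinal, Hoang, Merino, Mi\v{c}ka, and M\"utze~\cite{CHMMM23} proved that these graphs have Hamilton paths, even for the larger class of peo-consistent digraphs.
Their other main theorem gives Hamilton paths on the polytopes of hypergraphs in hyperfect elimination order.
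Brenner, Cardinal, McConville, Merino, and M\"utze~\cite{BCMMM25} extended the first of these results to lattice quotients of supersolvable hyperplane arrangements, which include the quotients of the weak order of type~$B$.
Their conclusion is again a Hamilton path.

Hamilton cycles were known in special cases.
These include the associahedron~\cite{Luc87,HN99} and all graph associahedra~\cite{MP15}.
They also include the case where no quotient is taken, for chordal graphs~\cite{SSW93}, for reflection groups~\cite{CSW89}, and for supersolvable arrangements~\cite{BCMMM25,KSSW25}.
The closest work to ours in method is that of Backman, Hoang, and Poliakova~\cite{BHP26}.
They proved that 2-associahedra are Hamiltonian, correcting the parity by a \emph{phase-switching edge} on the Hamilton cycle of~$B$.

\subsection{Our results}

All terms used here are defined in the later sections.

\subsubsection{Acyclic orientations of hypergraphs}

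For every hypergraph in hyperfect elimination order with at least three acyclic orientations, the flip graph on these orientations has a Hamilton cycle (Theorem~\ref{thm:hyper}).
In particular, every chordal nestohedron of dimension at least two is Hamiltonian.

\subsubsection{Quotients of acyclic reorientation lattices}

For every peo-consistent digraph~$D$, every lattice quotient of~$\AR_D$ with at least three elements has a Hamiltonian cover graph (Theorem~\ref{thm:quot}).
This answers Problem~\ref{prob:pilaud} affirmatively, and it settles the question for the weak order as a special case.
Thus both main theorems of~\cite{CHMMM23} hold with cycles in place of paths, with no further hypothesis.

The statement does not extend to all digraphs for which $\AR_D$ is a lattice.
For the path $1\to2\to3\to4$ together with the arc $1\to 4$, the cover graph of the lattice~$\AR_D$ is bipartite with classes of sizes~8 and~6.

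\subsubsection{Quotients of the weak order of type~$B$}

Every lattice quotient of the weak order on signed permutations with at least three elements has a Hamiltonian cover graph (Theorem~\ref{thm:typeB}).
These graphs are the skeleta of the type~$B$ quotientopes of Padrol, Pilaud, and Ritter~\cite{PPR23}.

\subsubsection{What remains open}

The natural common generalization of Theorems~\ref{thm:quot} and~\ref{thm:typeB} would be a Hamilton cycle in the quotients considered in~\cite{BCMMM25}, for every supersolvable arrangement.
We have not been able to prove or disprove this, even in rank~3.
Our proofs are constructive, but we make no claims about the efficient generation of the cycles.

\subsection{Proof ideas}

Suppose that $B$ has a Hamilton cycle of odd length.
We set one rail aside, build a cycle from the remaining rails, and then insert the special rail in small pieces, as detours from neighboring rails.
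Different pieces may be attached to different neighbors, and these need not be neighbors along the Hamilton cycle of~$B$.
Because of this freedom, any Hamilton cycle of~$B$ can be used in the induction.

The zigzag can be closed in this way if the pieces cover the special rail except for one end vertex.
For hypergraphs and digraphs, every rail with an odd number of vertices has this property.
If there is no such rail, we abandon the zigzag, join the rails in pairs to cycles, and glue these cycles along squares.
Section~\ref{sec:lift} presents these constructions, and Sections~\ref{sec:hyper}--\ref{sec:typeB} apply them.

\section{Lifting Hamilton cycles}
\label{sec:lift}

\subsection{Rails, ladders, and tiles}

We borrow the words rail, ladder, and stair from~\cite{CHMMM23}.
A graph~$G$ is a \emph{ladder graph over} a graph~$B$ if it comes with the following data.
The vertices of~$G$ are partitioned into paths
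\[
r(u)=(u^0,u^1,\ldots,u^{k(u)}),\qquad u\in V(B),\quad k(u)\geq 1,
\]
the \emph{rails}.
For each edge~$uv$ of~$B$ there are indices $0=i_0<\cdots<i_f=k(u)$ and $0=j_0<\cdots<j_f=k(v)$ such that $u^{i_s}v^{j_s}$ is an edge of~$G$ for $s=0,\ldots,f$.
These edges are the \emph{stairs}, and together with the two rails they form the \emph{ladder}~$\ell(u,v)$.
The graph~$G$ may have further edges.
We say that the edge~$u^{i-1}u^i$ is at \emph{position}~$i$.

Two consecutive stairs of a ladder and the rail segments between them form a \emph{face}, and the two segments are its \emph{sides}.
A face is \emph{balanced} if the lengths of its sides have the same parity, and it is a \emph{square} if both lengths are~1.
A rail edge is \emph{good} if it lies on a square of some ladder, and \emph{bad} otherwise.

A \emph{tile} is a side of a face whose other side is a single edge, the \emph{host} of the tile.
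In particular, every good edge is a tile.
If a cycle contains the host and avoids the tile, we can \emph{insert} the tile, replacing the host by the rest of the face.
Disjoint tiles on the same rail have distinct hosts, so they can be inserted simultaneously.

A rail is \emph{switching} if, after deleting one of its two end vertices, its vertices can be partitioned into tiles.
If $k(u)$ is even, then the edges at odd positions cover all vertices of~$r(u)$ but the last, and those at even positions cover all but the first.
This proves the following.

\begin{lemma}
\label{lem:parity}
If $k(u)$ is even and $r(u)$ is not switching, then $r(u)$ has a bad edge at an odd position and a bad edge at an even position.
\end{lemma}

\subsection{The constructions}

Throughout this subsection, $G$ is a ladder graph over~$B$.
The first lemma is the usual zigzag argument.

\begin{lemma}
\label{lem:even}
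If $B$ is a single edge or has a Hamilton cycle of even length, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Traverse the rails in cyclic order and in alternating directions, using last and first stairs in turn.
\end{proof}

The next lemma extends Lemmas~11 and~12 of Backman, Hoang, and Poliakova~\cite{BHP26}.
Their construction corresponds to the case where all tiles come from one ladder over an edge of the Hamilton cycle.

\begin{lemma}
\label{lem:switch}
If $B$ has a Hamilton cycle of odd length and some rail is switching, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let the cycle be $u,v_1,\ldots,v_{2t}$, where $r(u)$ is switching.
By symmetry, assume that the deleted end vertex is~$u^0$.
Go from~$u^0$ to~$v_1^0$ and traverse $r(v_1),\ldots,r(v_{2t})$ in alternating directions.
This ends at~$v_{2t}^0$, which is adjacent to~$u^0$.
The resulting cycle contains all edges of all rails other than~$r(u)$, so we can insert the tiles that partition~$r(u)-u^0$.
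\end{proof}

Our last construction uses the standard operation of \emph{gluing} two disjoint cycles along a 4-cycle that shares one edge with each of them, as in~\cite{CSW89,MP15}.
The symmetric difference of the three cycles is a single cycle.

\begin{lemma}
\label{lem:glue}
Let $u,v_1,\ldots,v_{2t}$ be a Hamilton cycle of~$B$.
Each of the following conditions implies that $G$ is Hamiltonian.
\begin{enumerate}[label=(\alph*)]
\item The ladders $\ell(v_{2i},v_{2i+1})$, $1\leq i<t$, each have a square, and the vertices of~$r(u)$ can be partitioned into tiles with hosts on $r(v_1)$ or~$r(v_{2t})$.
\item All faces of all ladders are balanced, every ladder has a square whose rail edges are at odd positions, $k(u)$ is odd, and $r(u)$ has no bad edge.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $vw$ of~$B$, let $Z(v,w)$ be the cycle formed by $r(v)$, $r(w)$, and the first and last stair between them.

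(a) Glue the cycles $Z(v_{2i-1},v_{2i})$, $1\leq i\leq t$, along one square from each of the given ladders.
No rail lies in two of these ladders, so the result is one cycle through all vertices outside~$r(u)$.
It contains all edges of $r(v_1)$ and~$r(v_{2t})$, and we insert the tiles.

(b) Let $Z_0$ be the cycle formed by $r(v_1)$ and~$r(v_{2t})$, with their first vertices joined through~$u^0$ and their last vertices joined through~$u^{k(u)}$.
For $1\leq i<t$ let $Z_i:=Z(v_{2i},v_{2i+1})$, and glue $Z_{i-1}$ to~$Z_i$ along a square of $\ell(v_{2i-1},v_{2i})$ at odd positions.
Again no rail is used twice.
We obtain a cycle that misses only the inner vertices of~$r(u)$ and that contains all edges at even positions of the other rails.
The missing vertices are partitioned by the edges of~$r(u)$ at even positions, each of which lies on a square.
As all faces are balanced, the hosts are at even positions too, so these tiles can be inserted.
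\end{proof}

\subsection{Simple ladder graphs}

Suppose that the rail edges are labeled by letters, and that the word~$W(u)$ read along~$r(u)$ never repeats a letter.
We call a letter of~$W(u)$ good or bad if its edge is.
The ladder graph is \emph{simple} if the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item In each ladder, all faces with at most one exception are squares whose two rail edges have the same label.
Both sides of the exceptional face have length at most~2.
If both have length~2, then they carry the same two letters in opposite orders.
\item Each rail has at most one bad edge.
\end{enumerate}

\begin{lemma}
\label{lem:simple}
A simple ladder graph over a Hamiltonian graph is Hamiltonian.
\end{lemma}

\begin{proof}
Let $C$ be a Hamilton cycle of~$B$.
By Lemma~\ref{lem:even} we may assume that its length is odd.
If some $k(u)$ is even, then $r(u)$ is switching by (S2) and Lemma~\ref{lem:parity}, and Lemma~\ref{lem:switch} applies.

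So let all $k(u)$ be odd.
By~(S1), every face is then balanced, and a face that is not a square is a hexagon with two sides of length~2.
A ladder has a square at position~1, unless it starts with a hexagon, in which case it has one at position~3.
If $\ell(u,v)$ has a hexagon, then $W(u)$ and~$W(v)$ differ by a transposition.
An odd number of transpositions cannot restore a word with distinct letters, so for some edge~$uv$ of~$C$ all faces of $\ell(u,v)$ are squares.
Then $r(u)$ has no bad edge, and Lemma~\ref{lem:glue}~(b) applies.
\end{proof}

\section{Acyclic orientations of hypergraphs}
\label{sec:hyper}

\subsection{Flips and hyperfect elimination orders}

We recall the definitions from~\cite[Sec.~3]{CHMMM23}.
An \emph{orientation} of a hypergraph $\cH=([n],\cE)$ selects a head $h(A)\in A$ for each $A\in\cE$.
It is \emph{acyclic} if the arcs $a\to h(A)$, for $A\in\cE$ and $a\in A-h(A)$, form no directed cycle.
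Equivalently, $h=h_\pi$ for some permutation~$\pi$ of~$[n]$, where $h_\pi(A)$ is the element of~$A$ that comes last in~$\pi$.
The \emph{pair flip}~$(a,b)$ makes $a$ the head of all hyperedges that contain~$a$ and have head~$b$.
The \emph{flip graph} joins two distinct acyclic orientations if they differ by a pair flip.
It is the skeleton of the \emph{hypergraphic polytope} of~$\cH$~\cite{BBM19}.

Let $\cH'$ be the hypergraph on~$[n-1]$ formed by the hyperedges that avoid~$n$.
We say that $\cH$ is in \emph{hyperfect elimination order} if $n=0$, or if $\cH'$ is in hyperfect elimination order and the following holds:
\begin{enumerate}[label=(H)]
\item Whenever $A,A'\in\cE$ (possibly equal) contain~$n$, and $a\in A-n$ and $b\in A'-n$ are distinct, some $X\in\cE$ satisfies $\{a,b\}\seq X\seq (A\cup A')-n$.
\end{enumerate}

Let $\Gamma(\cH)$ be the graph on the acyclic orientations that joins $h_\pi$ and~$h_\rho$ if they are distinct and $\pi,\rho$ differ by an adjacent transposition.
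It is connected.
Replacing a factor~$ab$ of~$\pi$ by~$ba$ applies the pair flip~$(a,b)$ to~$h_\pi$, so $\Gamma(\cH)$ is a spanning subgraph of the flip graph.

\subsection{Rails and ladders}

Let $\cH$ be in hyperfect elimination order, and let $\pi$ be a permutation of~$[n-1]$.
For a hyperedge $A\neq\{n\}$ containing~$n$, let $m_\pi(A)$ be the element of $A-n$ that comes last in~$\pi$.
Let $W(\pi)$ be the subword of~$\pi$ formed by all letters~$m_\pi(A)$.

\begin{lemma}
\label{lem:word}
The map $m_\pi$ and the word $W(\pi)$ depend only on the orientation~$h_\pi$ of~$\cH'$.
\end{lemma}

\begin{proof}
Let $h_\pi=h_\rho$, let $A,A'\neq\{n\}$ be hyperedges containing~$n$, and let $z$ be the element of $S:=(A\cup A')-n$ that comes last in~$\pi$.
For any other $a\in S$, condition~(H) applied to one of the pairs $(A,A)$, $(A,A')$, $(A',A')$ gives a hyperedge~$X$ with $\{a,z\}\seq X\seq S$.
Then $h_\rho(X)=h_\pi(X)=z$, so $a$ precedes~$z$ in~$\rho$.
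Hence $z$ is also the last element of~$S$ in~$\rho$.
Taking $A=A'$ shows that $m_\pi=m_\rho$, and the general case shows that these letters appear in the same order in $\pi$ and~$\rho$.
\end{proof}

For $g=h_\pi$ we may therefore write $W(g):=W(\pi)$.

\begin{lemma}
\label{lem:hyperladder}
If $n$ lies in a hyperedge other than~$\{n\}$, then $\Gamma(\cH)$ is a ladder graph over~$\Gamma(\cH')$ whose rails are labeled by the words~$W(g)$.
If $\Gamma(\cH')$ is Hamiltonian, then this ladder graph is simple.
\end{lemma}

\begin{proof}
Let $g=h_\pi$, and insert~$n$ into~$\pi$ so that exactly $i$ letters of~$W(g)$ precede it.
In the resulting orientation of~$\cH$, a hyperedge $A\neq\{n\}$ containing~$n$ has head~$n$ if $m_\pi(A)$ is among these letters, and head~$m_\pi(A)$ otherwise.
By Lemma~\ref{lem:word} this orientation depends only on $g$ and~$i$, and we call it~$g^i$.
Every acyclic orientation of~$\cH$ equals~$g^i$ for a unique pair~$(g,i)$.
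Moving $n$ through~$\pi$ shows that $g^0,g^1,\ldots,g^{|W(g)|}$ is a path, which is our rail~$r(g)$.

For an edge $gg'$ of~$\Gamma(\cH')$, choose $\pi=\sigma ab\tau$ and $\rho=\sigma ba\tau$ with $g=h_\pi$ and $g'=h_\rho$.
For each~$A$, the letters $m_\pi(A)$ and $m_\rho(A)$ are equal or both lie in~$\{a,b\}$.
Hence $W(g)=XYZ$ and $W(g')=XY'Z$, where $X$, $Y$, $Y'$, $Z$ are subwords of $\sigma$, $ab$, $ba$, $\tau$, respectively, and $Y$ is empty if and only if $Y'$ is.
Inserting $n$ at the same place in $\pi$ and~$\rho$, but not between $a$ and~$b$, gives an edge of~$\Gamma(\cH)$.
We take these edges as stairs.
Each letter of $X$ or~$Z$ then labels both sides of a square, and $Y,Y'$, if nonempty, label the one remaining face.
This proves~(S1), and it shows that every bad letter of~$W(g)$ lies in~$\{a,b\}$.

Here $g'$ arises from~$g$ by the pair flip~$(a,b)$, so $a\to b$ is an arc of~$g$.
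As $g$ is acyclic, $g$ and the set~$\{a,b\}$ determine~$g'$.
If $\Gamma(\cH')$ is Hamiltonian, then $g$ has two neighbors.
They give two different sets~$\{a,b\}$, and these share at most one letter.
This proves~(S2).
\end{proof}

Lemmas~\ref{lem:simple} and~\ref{lem:hyperladder} together give our first theorem.

\begin{theorem}
\label{thm:hyper}
Let $\cH$ be a hypergraph in hyperfect elimination order that has at least three acyclic orientations.
Then the flip graph on these orientations has a Hamilton cycle.
\end{theorem}

\begin{proof}
We show by induction on~$n$ that $\Gamma(\cH)$ has at most two vertices or is Hamiltonian.
This is trivial for $n=0$.
If $n$ lies in no hyperedge other than~$\{n\}$, then $\Gamma(\cH)\cong\Gamma(\cH')$.
Otherwise we use Lemma~\ref{lem:hyperladder}.
If $\Gamma(\cH')$ is a single vertex~$g$, then $W(g)$ is a subword of both a permutation and its reverse, so it has only one letter and $\Gamma(\cH)$ has two vertices.
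If $\Gamma(\cH')$ is a single edge, apply Lemma~\ref{lem:even}.
In all other cases $\Gamma(\cH')$ is Hamiltonian, and Lemma~\ref{lem:simple} applies.
\end{proof}

Chordal building sets are in hyperfect elimination order~\cite[Sec.~3.5]{CHMMM23}, and their hypergraphic polytopes are the \emph{chordal nestohedra}.

\begin{corollary}
Every chordal nestohedron of dimension at least two has a Hamilton cycle.
\end{corollary}

\section{Acyclic reorientation lattices}
\label{sec:quot}

\subsection{Lattice preliminaries}

A \emph{congruence} of a finite lattice~$L$ is an equivalence relation~$\equiv$ compatible with joins and meets, and its classes~$[x]$ form the \emph{quotient} lattice~$L/{\equiv}$.
We write $x\lessdot y$ if $y$ covers~$x$, and we call this cover \emph{contracted} if $x\equiv y$.
The following facts are standard~\cite[Sec.~9-5]{Rea16}.
Every class is an interval.
Two distinct classes satisfy $U\lessdot V$ if and only if $u\lessdot v$ for some $u\in U$ and $v\in V$.
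In that case one may choose $u=\max U$, or alternatively $v=\min V$.

\subsection{Ladders in a quotient}

We now refine the analysis of rails and ladders from~\cite[Sec.~4.3]{CHMMM23}, in a form that also covers type~$B$; see~\cite{BCMMM25} for the rail structure of general supersolvable arrangements.

Let $L'$ be a finite lattice of sets, ordered by inclusion, and let $\Sigma$ be an alphabet of $d\geq 1$ letters that occur in none of these sets.
Suppose that each $u\in L'$ comes with a word~$w(u)$ that contains every letter of~$\Sigma$ once.
For $0\leq i\leq d$, let $u^i$ be the set~$u$ together with the first $i$ letters of~$w(u)$.
We call the family~$L$ of all sets~$u^i$ an \emph{extension} of~$L'$ if it is a lattice under inclusion and the following conditions hold.
\begin{enumerate}[label=(E\arabic*)]
\item For each cover $u\lessdot v$ of~$L'$, the word $w(u)$ splits into consecutive \emph{blocks} such that reversing every block in place gives~$w(v)$.
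\item The word $w(\max L')$ is the reverse of~$w(\min L')$.
\end{enumerate}
The \emph{leader} of a block in~(E1) is its first letter in~$w(u)$.

Let $\equiv$ be a congruence of~$L$.
As $L'$ is an interval of~$L$, it restricts to a congruence of~$L'$.
Let $G$ and~$B$ be the cover graphs of $L/{\equiv}$ and~$L'/{\equiv}$, respectively.
Let $W(u)$ be the subword of~$w(u)$ that retains the $i$th letter if and only if $u^{i-1}\not\equiv u^i$.

\begin{lemma}[Leader rule]
\label{lem:leader}
Consider a block of a cover $u\lessdot v$ of~$L'$.
Its leader occurs in~$W(u)$ if and only if it occurs in~$W(v)$.
If another letter of the block occurs in $W(u)$ or~$W(v)$, then the leader occurs in both, and $u\not\equiv v$.
Moreover, if $u\equiv v$, then $W(u)=W(v)$, and the chains $(u^i)_i$ and~$(v^i)_i$ meet the same classes.
\end{lemma}

\begin{proof}
Let the block occupy the positions $i+1,\ldots,i+p$, and put $x_s:=u^{i+s}$ and $y_s:=v^{i+s}$ for $0\leq s\leq p$.
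These elements form the interval~$[x_0,y_p]$.
Since the block is reversed, $x_s\leq y_t$ holds exactly if $s=0$ or $t=p$.
Hence $x_s\vee y_t=y_p$ and $x_s\wedge y_t=x_0$ whenever $s>0$ and $t<p$.
Taking these joins and meets, and using that classes are intervals, we get
\begin{align}
x_0\equiv y_0 &\iff x_p\equiv y_p \iff (x_1\equiv y_p \text{ and } x_0\equiv y_{p-1}), \label{eq:stair}\\
x_0\equiv x_1 &\iff y_{p-1}\equiv y_p \iff (x_0\equiv x_p \text{ and } y_0\equiv y_p). \label{eq:lead}
\end{align}
Applying~\eqref{eq:stair} to all blocks shows that $x_0\equiv y_0$ if and only if $u\equiv v$.
The leader corresponds to the covers $x_0\lessdot x_1$ and $y_{p-1}\lessdot y_p$.
All claims now follow from \eqref{eq:stair} and~\eqref{eq:lead}.
\end{proof}

Every class~$U$ of~$L'$ is connected by covers, so $W(U):=W(u)$ for $u\in U$ is well defined.

\begin{lemma}
\label{lem:quotladder}
If some word $W(U)$ is empty, then $G\cong B$.
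Otherwise $G$ is a ladder graph over~$B$, with rails labeled by the words~$W(U)$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every uncontracted cover $u\lessdot v$ of~$L'$, the faces of~$\ell([u],[v])$ correspond to the blocks that contain a letter of~$W(u)$.
The two sides of a face are labeled by the letters of its block that occur in $W(u)$ and~$W(v)$, respectively.
\item If $B$ is a single vertex, then $G$ has two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in U$, the classes that meet the chain $u^0\lessdot\cdots\lessdot u^d$ form a path~$r(U)$ in~$G$ with $|W(U)|$ edges.
By Lemma~\ref{lem:leader} it does not depend on the choice of~$u$.
Since $u^i\wedge\max L'=u$, congruent elements of~$L$ lie over congruent elements of~$L'$.
Thus the paths~$r(U)$ partition the vertices of~$G$.
By the leader rule, if one word~$W(U)$ is empty, then all are, and the two quotients are isomorphic.
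Assume that this is not the case.

Let $u\lessdot v$ be uncontracted, and put $U:=[u]$ and $V:=[v]$.
For each block boundary~$i$, including $0$ and~$d$, the cover $u^i\lessdot v^i$ yields an edge between $r(U)$ and~$r(V)$.
We take these edges as stairs.
By the leader rule, a block either has no letter in $W(u)$ or~$W(v)$, and then its two stairs coincide, or its leader occurs in both words, and then it gives a face as described in~(a).

To see that the ladder does not depend on the choice of $u$ and~$v$, we show that every edge between $r(U)$ and~$r(V)$ is one of these stairs.
Such an edge is a cover $X\lessdot Y$ with $X=[u^j]$ and $Y=[v^{j'}]$.
Replacing $v^{j'}$ by $u^j\vee v^{j'}$, which lies between $v^0$ and~$v^d$, we may assume that $u^j<v^{j'}$.
By~(E1) there is a block boundary~$i$ with $j\leq i\leq j'$.
Then $X\leq[u^i]<[v^i]\leq Y$, so $X=[u^i]$ and $Y=[v^i]$.

Finally, if $B$ is a single vertex~$U$, then by~(E2) the word $W(U)$ is a subword of both $w(\min L')$ and its reverse, so it has only one letter.
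\end{proof}

\subsection{Quotients for peo-consistent digraphs}

For an acyclic digraph~$D$, let $\AR_D$ be the family of all arc sets whose reversal leaves $D$ acyclic, ordered by inclusion.
Each cover in~$\AR_D$ adds a single arc~\cite{Pil24}.
The digraph~$D$ is \emph{peo-consistent} if it has one vertex, or if it has a source or sink~$n$ whose neighbors form a clique and for which $D-n$ is peo-consistent.
We use two known facts: $\AR_D$ is a lattice for every peo-consistent~$D$, and the \emph{skeletal} digraphs of Problem~\ref{prob:pilaud} are peo-consistent~\cite[Sec.~4.1]{CHMMM23}.

\begin{lemma}
\label{lem:peo}
Let $D$ and~$n$ be as above, with $n$ not isolated.
Then $\AR_D$ is an extension of~$\AR_{D-n}$ whose letters are the neighbors of~$n$.
For a cover that reverses the arc between $a$ and~$b$, all blocks are single letters, except possibly one block~$\{a,b\}$.
\end{lemma}

\begin{proof}
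We let each neighbor of~$n$ stand for the arc that joins it to~$n$.
A reorientation $u\in\AR_{D-n}$ orders these neighbors linearly, as they form a clique.
Let $w(u)$ list them from source to sink if $n$ is a source of~$D$, and from sink to source otherwise.
Reversing a set of arcs at~$n$ keeps~$u$ acyclic if and only if this set is a prefix of~$w(u)$.
Reversing the arc between $a$ and~$b$ does not change~$w(u)$ unless both are neighbors of~$n$, in which case they are adjacent in~$w(u)$ and get swapped.
This gives~(E1).
Reversing all arcs reverses the word, which gives~(E2).
\end{proof}

With Lemmas~\ref{lem:quotladder} and~\ref{lem:peo} in hand, we can solve Problem~\ref{prob:pilaud}.

\begin{theorem}
\label{thm:quot}
Let $D$ be a peo-consistent digraph, and let $\equiv$ be a congruence of~$\AR_D$ with at least three classes.
Then the cover graph of $\AR_D/{\equiv}$ has a Hamilton cycle.
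\end{theorem}

\begin{proof}
We show by induction on the number of vertices of~$D$ that the cover graph~$G$ has at most two vertices or is Hamiltonian.
This is trivial if $D$ has one vertex.
If $n$ is isolated, then $\AR_D=\AR_{D-n}$.
Otherwise Lemmas~\ref{lem:quotladder} and~\ref{lem:peo} apply.
The cases where $G\cong B$ or where $B$ has at most two vertices are settled by induction, Lemma~\ref{lem:quotladder}~(b), and Lemma~\ref{lem:even}.
So $G$ is a ladder graph over the Hamiltonian graph~$B$, and by Lemma~\ref{lem:simple} it suffices to show that it is simple.

Condition~(S1) follows from Lemma~\ref{lem:quotladder}~(a) and the shape of the blocks.
For~(S2), suppose that some~$W(U)$ has two bad letters $a$ and~$b$.
A block with a single letter gives a square, so every cover of~$\AR_{D-n}$ with exactly one end in~$U$ must reverse the arc~$\alpha$ between $a$ and~$b$.
Each class covering~$U$ contains an element covering~$\max U$.
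Hence there is at most one such class, and if it exists, then $\alpha\notin\max U$.
Likewise $U$ covers at most one class, and if it does, then $\alpha\in\min U$.
As $\min U\seq\max U$, the vertex~$U$ has degree at most~1 in~$B$, a contradiction.
\end{proof}

If $D$ is an acyclic orientation of a complete graph, then $\AR_D$ is the weak order.

\begin{corollary}
\label{cor:weak}
Every lattice quotient of the weak order on permutations with at least three elements has a Hamiltonian cover graph.
\end{corollary}

\section{Quotients of the weak order of type \texorpdfstring{$B$}{B}}
\label{sec:typeB}

In type~$B$ a ladder may have two faces that are not squares, or one face with a side of length~3, so Lemma~\ref{lem:simple} no longer suffices.

\subsection{Signed permutations}

We write $\bar a:=-a$.
A \emph{signed permutation} of~$[n]$ is a word that contains each of $\bar n,\ldots,\bar1,0,1,\ldots,n$ once and whose reverse equals its negative.
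An \emph{inversion} is a pair of letters that appear in increasing order.
Containment of inversion sets defines the \emph{weak order}~$\WB_n$, a lattice with minimum $e=n\cdots1\,0\,\bar1\cdots\bar n$.
For this and the other facts in this paragraph see~\cite[Ch.~3 and Sec.~8.1]{BB05}.
The edges of the cover graph are given by two kinds of \emph{moves}.
One reverses a factor~$ab$ with $a,b\neq0$ and at the same time the factor~$\bar b\bar a$.
The other reverses the central factor~$a0\bar a$.
A move \emph{involves} the letters of these factors, which have exactly two distinct absolute values.
The atoms are $s_1,\ldots,s_n$, where $s_l$ arises from~$e$ by the move involving $l$ and~$l-1$.
We have $u\geq s_l$ if and only if $l-1$ precedes~$l$ in~$u$.
The join of all atoms is the maximum.
If $z_l$ is the join of all atoms but~$s_l$, then $[e,z_l]$ is the product of~$\WB_{l-1}$ and the weak order on permutations of~$[n-l+1]$.

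Let $N:=n-1\geq1$.
An element of~$\WB_n$ is determined by the word $u\in\WB_N$ left after deleting $n$ and~$\bar n$, together with the prefix of~$u$ that precedes~$n$.
Its inversions that contain $n$ or~$\bar n$ correspond to the letters of this prefix.
Thus $\WB_n$ is an extension of~$\WB_N$, with $w(u)=u$.
The blocks of a move are the reversed factors and the remaining single letters.
A reversed factor is decreasing in the lower element of the cover, so \emph{the leader of a block is its largest letter}.

Fix a congruence of~$\WB_n$, and use the notation $G$, $B$, $W$ from Section~\ref{sec:quot}.
In the next two subsections we assume that
\begin{equation}
\label{eq:assume}
\text{$s_l\not\equiv e$ for all $l\in[n]$, and $B$ has a Hamilton cycle of odd length.}
\end{equation}
Since $s_n\not\equiv e$, the letter~$N$ occurs in~$W(e)$.
It is the leader of its block in every move, so it occurs in every~$W(u)$, and $G$ is a ladder graph over~$B$.

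We note one consequence of the leader rule.
For distinct $c,l\in[N]$,
\begin{equation}
\label{eq:pair}
\text{if $c,\bar c$ occur in $W(u)$ and a move at $u$ involves $c$ and $l$, then $l$ or $\bar l$ occurs in $W(u)$.}
\end{equation}
Indeed, the two reversed blocks are $\{c,b\}$ and $\{\bar c,\bar b\}$ with $|b|=l$, and one of $b,\bar b$ is a leader.

\subsection{The case \texorpdfstring{$N\geq 3$}{N at least 3}}

A move \emph{leaves} a class~$U$ if exactly one of its two ends lies in~$U$.

\begin{lemma}
\label{lem:bad}
Assume \eqref{eq:assume} and $N\geq3$, and let $U$ be a class of~$\WB_N$.
\begin{enumerate}[label=(\alph*)]
\item Every $l\in[N]$ is involved in some move that leaves~$U$.
\item If $c$ is a bad letter of~$W(U)$, then every move that leaves~$U$ involves~$c$, and no letter other than $c$ and~$\bar c$ is bad.
The word $W(e)$ has no bad letter.
\item Suppose that $c\neq0$ is a bad letter of~$W(U)$ and that $\bar c$ also occurs in~$W(U)$.
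Then $W(U)$ has at most one letter before these two, at most one between them, and at most one after them.
Moreover, it contains $l$ or~$\bar l$ for every $l\in[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise we could move~$l$ to either end of the word without leaving~$U$.
This gives $u,u'\in U$ with $u\geq s_l$ and $u'\not\geq s_l$, so $s_l=s_l\wedge u\equiv s_l\wedge u'=e$, a contradiction.

(b) If a move leaves~$U$ and does not involve~$c$, then $c$ is a block by itself and lies on a square.
If two bad letters had different absolute values, then by~(a) and $N\geq3$ some move would involve three absolute values, which is impossible.
The moves from~$e$ to $s_1$ and~$s_3$ leave~$[e]$ and involve no common letter.

(c) The letters $c$ and~$\bar c$ cut a word $u\in U$ into three segments.
Moves that do not involve~$c$ stay within~$U$ by~(b), and they suffice to reverse all three segments.
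As $W(U)$ is a subword of both the old and the new word, it has at most one letter in each segment.
The last claim follows from (a), (b), and~\eqref{eq:pair}.
\end{proof}

\begin{lemma}
\label{lem:Beven}
Assume \eqref{eq:assume} and $N\geq3$.
If some word~$W(U)$ has even length, then some rail is switching.
\end{lemma}

\begin{proof}
Suppose that no rail is switching, and let $W(U)$ be any word of even length.
By Lemmas~\ref{lem:parity} and~\ref{lem:bad}~(b), it has bad letters $c$ and~$\bar c$ at positions of opposite parity.
Lemma~\ref{lem:bad}~(c) and $N\geq3$ then force
\begin{equation}
\label{eq:four}
W(U)=a\,c\,\bar c\,a',\qquad a,a'\neq0,\quad |a|\neq|a'|.
\end{equation}
Take a move that involves~$a$ and leads from~$U$ to another class~$V$.
It also involves~$c$.
Since $c$ lies between $a$ and~$\bar c$, the reversed factors are $ac$ and~$\bar c\bar a$.
As $\bar a$ does not occur in~$W(U)$, the leader of the second block is~$\bar c$, and hence that of the first is~$a$.
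As $\bar c$ is bad, $\bar a$ occurs in~$W(V)$.
Therefore $W(V)$ is $a\,\bar a\,\bar c\,a'$ or $c\,a\,\bar a\,\bar c\,a'$.

The first word has even length but is not of the form~\eqref{eq:four}, a contradiction.
In the second word, the letter~$c$ is good by Lemma~\ref{lem:bad}~(c), because two letters lie between $c$ and~$\bar c$.
The segment labeled~$\bar a\bar c$ is a tile with its host on~$r(U)$.
These two tiles partition all vertices of~$r(V)$ but the last, so $r(V)$ is switching, again a contradiction.
\end{proof}

\begin{lemma}
\label{lem:Bpent}
Assume \eqref{eq:assume} and $N\geq3$, and suppose that all words~$W(U)$ have odd length.
If some face is not balanced, then some rail is switching.
\end{lemma}

\begin{proof}
Suppose that no rail is switching.
Since all rails have odd length, each ladder has an even number of unbalanced faces.
If it has any, then it comes from a move that reverses two blocks of size~2, and both give \emph{pentagons}, with sides of lengths 2 and~1.
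Among all such ladders choose~$\ell(U,V)$ with the smallest number of faces between its two pentagons $F$ and~$F'$.

Name the rails so that the long side of~$F$ lies on~$r(U)$.
Reading all words backwards if necessary, assume that $F$ comes before~$F'$, and let its long side occupy the positions $p$ and~$p+1$.
This side is a tile.
Together with the edges at the positions $p-2,p-4,\ldots$ and $p+3,p+5,\ldots$, it covers all vertices of~$r(U)$ but one end vertex, since the number of vertices is even.
So one of these edges is bad.
It must lie on~$F'$, as all other faces are squares.
Call its label~$\bar c$.
Then $c$ is at position $p$ or~$p+1$, and Lemma~\ref{lem:bad}~(c) together with the odd length of~$W(U)$ forces
\begin{equation}
\label{eq:five}
W(U)=a\,c\,b\,\bar c\,a',
\end{equation}
where $ac$ labels the long side of~$F$.
The reversed factors are $ac$ and~$\bar c\bar a$, so the square labeled~$b$ lies between $F$ and~$F'$.

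Suppose first that the long side of~$F'$ lies on~$r(V)$.
Then the leaders are $\bar c$ and~$a$, and $W(V)=a\,b\,\bar a\,\bar c\,a'$.
The argument leading to~\eqref{eq:five} also applies to $V$ and~$F'$, and it shows that the second and fourth letter of~$W(V)$ are negatives of each other.
This is false, as $b\neq c$.

So the long side of~$F'$ lies on~$r(U)$, and $a'=\bar a$.
By Lemma~\ref{lem:bad}~(c) and $N\geq3$ we have $b\neq0$.
Moves that do not involve~$c$ stay within~$U$, so some $u\in U$ contains the factors $cb$ and~$\bar b\bar c$.
The move that reverses them leaves~$U$, because both $c$ and~$b$ occur in~$W(U)$.
In its ladder, $\bar c$ alone labels a side on~$r(U)$, since $\bar b$ does not occur in~$W(U)$.
As $\bar c$ is bad, this face is a pentagon.
The other pentagon of this ladder must be the face labeled~$cb$, which is adjacent to it.
This contradicts the choice of~$\ell(U,V)$.
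\end{proof}

\begin{lemma}
\label{lem:Blarge}
If \eqref{eq:assume} holds and $N\geq3$, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:switch}, \ref{lem:Beven}, and~\ref{lem:Bpent}, we may assume that all rails have odd length and all faces are balanced.
The rail over~$[e]$ has no bad edge.
To apply Lemma~\ref{lem:glue}~(b), it remains to find a square at odd positions in each ladder.

The first face whose sides have odd length starts at odd positions.
If it is not a square, then it has a side of length~3, so it comes from a central factor~$a0\bar a$ and all other faces are squares.
It is then the first face of the ladder, and it is followed by an even number of squares.
If this number is positive, then the second of them is at odd positions.
Otherwise there is a word~$u$ with central factor~$a0\bar a$ and $W(u)=a0\bar a$, possibly after changing the sign of~$a$.
This contradicts~\eqref{eq:pair} for the move that exchanges~$a$ with the letter before it.
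\end{proof}

\subsection{The case \texorpdfstring{$N=2$}{N=2}}

The cover graph of~$\WB_2$ is the cycle $u_1,\ldots,u_8$, where $u_1=e$ and $u_{i+4}$ is the reverse of~$u_i$.
The following table lists its vertices and the reversed blocks of its edges, with the leaders first.
\begin{center}
\begin{tabular}{llll}
\toprule
\multicolumn{2}{l}{vertices} & edges & reversed blocks \\
\midrule
$u_1=2\,1\,0\,\bar1\,\bar2$ & $u_5=\bar2\,\bar1\,0\,1\,2$ & $u_1u_2$, $u_5u_6$ & $\{2,1\}$, $\{\bar1,\bar2\}$ \\
$u_2=1\,2\,0\,\bar2\,\bar1$ & $u_6=\bar1\,\bar2\,0\,2\,1$ & $u_2u_3$, $u_6u_7$ & $\{2,0,\bar2\}$ \\
$u_3=1\,\bar2\,0\,2\,\bar1$ & $u_7=\bar1\,2\,0\,\bar2\,1$ & $u_3u_4$, $u_7u_8$ & $\{1,\bar2\}$, $\{2,\bar1\}$ \\
$u_4=\bar2\,1\,0\,\bar1\,2$ & $u_8=2\,\bar1\,0\,1\,\bar2$ & $u_4u_5$, $u_8u_1$ & $\{1,0,\bar1\}$ \\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:Bsmall}
If \eqref{eq:assume} holds and $N=2$, then $G$ is Hamiltonian.
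\end{lemma}

\begin{proof}
By Lemma~\ref{lem:switch} we may assume that no rail is switching.
In particular, a word of length~2 has no good letter.
Write $W_i:=W(u_i)$, and write $\ell_i$ for the ladder over the edge $u_iu_{i+1}$ if this edge is not contracted, with indices modulo~8.
All deductions about the words~$W_i$ below are instances of the leader rule, read off from the table.

The two edges at~$u_1$ are not contracted.
Neither are the two edges at~$u_5$, by \eqref{eq:stair} and~\eqref{eq:lead}.
As $B$ has an odd number of vertices, one or three of the other four edges are contracted.
The letter~$2$ occurs in every~$W_i$ and gives a square in $\ell_4$ and in~$\ell_8$.

We claim that $\ell_6$ has a square if $u_6u_7$ is not contracted.
This is clear if $1$ or~$\bar1$ occurs in~$W_6$.
Otherwise neither of them occurs in~$W_7$.
Then $\bar2$ occurs in neither $W_6$ nor~$W_7$.
Also $1$ does not occur in~$W_8$, so $0$ occurs in neither $W_8$ nor~$W_7$.
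Hence $W_7=2$, and $W_6$ is $2$ or~$02$.
The latter is excluded, as $0$ would give a square in~$\ell_5$.
So $\ell_6$ is a single square.

Using the symmetry $u_i\leftrightarrow u_{i+4}$ of the table, it suffices to treat three cases.
In each of them we apply Lemma~\ref{lem:glue}~(a).

\textbf{Case 1:} Only $u_2u_3$ is contracted.
We set aside the rail over~$[u_1]$, so the required squares are those in $\ell_4$ and~$\ell_6$.
The letters $0$ and~$\bar2$ do not occur in~$W_2$, and $W_1$ is a prefix of $2\,1\,\bar1\,\bar2$.
Its first letter lies on a square of~$\ell_8$, so its length is not~2.
If the length is~1, this one tile covers the rail.
If it is 3 or~4, then the remaining vertices form the side labeled $\bar1$ or~$\bar1\bar2$ in~$\ell_1$, which is a tile.

\textbf{Case 2:} Only $u_3u_4$ is contracted.
We set aside the rail over~$[u_3]$, so the required squares are those in $\ell_6$ and~$\ell_8$.
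The word $W_3=W_4$ contains neither $\bar1$ nor~$\bar2$, and it contains~$0$ only if it contains~$1$.
The letter~$2$ lies on a square of~$\ell_4$, so $W_3$ is $2$ or~$102$.
In the second case the letter~$1$ lies on a square of~$\ell_2$.
In both cases the rail is partitioned into suitable tiles.

\textbf{Case 3:} The edges $u_2u_3$ and $u_3u_4$ are contracted, and so is one of $u_6u_7$ and~$u_7u_8$.
We again set aside the rail over~$[u_3]$.
Now $W_2=W_3=W_4$ does not contain~$0$ either, so it equals~$2$, and the rail is a tile in~$\ell_4$.
We need a square in whichever of $\ell_6$ and~$\ell_7$ exists, and only $\ell_7$ remains to be checked.
In that case $u_6u_7$ is contracted, so $\bar2$ does not occur in~$W_7$.
Since $\bar1$ does not occur in~$W_2$, the letter~$\bar2$ occurs in neither $W_1$ nor~$W_8$.
Thus, if $1$ occurs in~$W_7$, it gives a square in~$\ell_7$.
Otherwise $1$ does not occur in~$W_8$, and so neither does~$\bar1$.
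As $1$ does not occur in~$W_4$, the letter~$\bar1$ occurs in none of $W_5$, $W_6$, $W_7$.
Then $2$ gives a square in~$\ell_7$.
\end{proof}

\subsection{Hamilton cycles in type \texorpdfstring{$B$}{B}}

Lemmas~\ref{lem:Blarge} and~\ref{lem:Bsmall} provide the induction step for our last theorem.

\begin{theorem}
\label{thm:typeB}
Let $\equiv$ be a congruence of the weak order~$\WB_n$ with at least three classes.
Then the cover graph of $\WB_n/{\equiv}$ has a Hamilton cycle.
\end{theorem}

\begin{proof}
We show by induction on~$n$ that $G$ has at most two vertices or is Hamiltonian.
This is trivial for $n\leq1$, so let $n\geq2$.

Suppose first that $s_l\equiv e$ for some~$l$.
Then the maximum $s_l\vee z_l$ is congruent to~$z_l$, so every element~$x$ is congruent to $x\wedge z_l$.
Hence $\WB_n/{\equiv}$ is a quotient of~$[e,z_l]$.
A congruence of a product of two lattices is a product of congruences of the factors~\cite[Sec.~I.3]{Gra11}.
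By induction and Corollary~\ref{cor:weak}, $G$ is therefore a Cartesian product $G_1\mathbin{\square}G_2$ in which each factor is a single vertex, a single edge, or Hamiltonian.
If a factor is a single vertex, we are done.
Otherwise the copies of a Hamilton path of~$G_2$ make $G$ a ladder graph over~$G_1$ in which all faces are squares, and Lemma~\ref{lem:even} or Lemma~\ref{lem:simple} applies.

Now suppose that no atom is congruent to~$e$.
Then $G$ is a ladder graph over~$B$, and by induction $B$ is a single edge or Hamiltonian.
If $B$ has an even number of vertices, apply Lemma~\ref{lem:even}.
Otherwise $N\geq2$ and \eqref{eq:assume} holds, so Lemma~\ref{lem:Blarge} or Lemma~\ref{lem:Bsmall} completes the proof.
\end{proof}

\end{document}
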